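# Almost all finite relation algebras are not representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koussas proved that almost all finite nonassociative relation algebras are symmetric integral relation algebras, and that their atom structures obey a 0–1 law. It has been conjectured that almost all of them are representable. We disprove this conjecture: the proportion of representable algebras among those with $n$ atoms is $2^{-\Theta(\log^3 n)}$. The lower bound lets us extend Koussas's theorems, with exponential error terms, to every class containing the representable algebras. We also show that almost all finite relation algebras are qualitatively representable, and that the 0–1 law fails in the language of the algebras themselves. This settles both problems posed by Koussas.

## 1. Introduction

Write NA, RA and RRA for the classes of finite nonassociative relation algebras, finite relation algebras, and finite representable relation algebras. Representations may have infinite bases.

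We count algebras with $n$ atoms, either up to isomorphism or as atom structures on $\{1,\dots,n\}$. **All our results hold for both ways of counting.** "Almost all" means a proportion tending to $1$ as $n\to\infty$, and $\log$ means $\log_2$.

### Previous results

Maddux [13] enumerated asymptotically the algebras whose identity is an atom. He proved that almost all of them are rigid, and that any fixed equation true in all representable relation algebras holds in almost all of them.

Koussas [10] proved that almost all members of NA are symmetric integral relation algebras. He deduced that there are $(1+o(1))2^{(n^3-n)/6}/(n-1)!$ isomorphism types with $n$ atoms, and he proved a first-order 0–1 law for their atom structures.

Whether almost all finite relation algebras are representable is asked by Maddux [14] and by Hirsch and Hodkinson [8]; see also Alm [1]. A positive answer is recorded as a conjecture in [2]. Problem 1 of [10] repeats the question, and asks it also for the qualitative and feeble representations of Hirsch, Jackson and Kowalski [9]. Problem 2 of [10] asks whether NA and RA themselves have 0–1 laws.

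Integral relation algebras with a flexible atom are representable [5, 12]. This gives a lower bound of $2^{-O(n^2)}$ for the representable proportion (compare [1]). To my knowledge, no upper bound keeping that proportion away from $1$ was known.

### New results

**Theorem 1.** *Let $\rho_n$ be the proportion of representable algebras among the $n$-atom members of RA, or of NA. There are constants $c_1,c_2>0$ such that, for all large $n$,*
$$2^{-c_2\log^3 n}\le \rho_n\le 2^{-c_1\log^3 n}.$$
*Thus almost all members of NA are symmetric, integral, non-representable relation algebras. The number of isomorphism types of representable relation algebras with $n$ atoms is*
$$\frac{2^{(n^3-n)/6-\Theta(\log^3 n)}}{(n-1)!}.$$

The proof gives $c_1=10^{-3}$ and $c_2=2\cdot10^5$. We have not optimised these constants.

**Theorem 2.** *Let $\mathcal K$ be any isomorphism-closed class with $\mathrm{RRA}\subseteq\mathcal K\subseteq\mathrm{NA}$.*

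1. *All but a proportion $2^{-\Omega(n)}$ of the $n$-atom members of $\mathcal K$ are rigid symmetric integral relation algebras.*
2. *For each first-order sentence about atom structures, the proportion of $n$-atom members of $\mathcal K$ whose atom structure satisfies it tends exponentially fast to $0$ or $1$. The limit does not depend on $\mathcal K$.*

The case $\mathcal K=\mathrm{NA}$ recovers the main theorems of [10]. The case $\mathcal K=\mathrm{RRA}$ does not follow from them, because RRA has density zero.

**Theorem 3.** *Almost all $n$-atom members of NA, and of RA, have a qualitative representation on at most $(n^3-n)/2$ points. In particular, almost all are feebly representable.*

Theorems 1 and 3 answer all three parts of Koussas's Problem 1. The answer to his Problem 2 is a short consequence of a theorem of Le Bars.

**Theorem 4.** *There is a first-order sentence in the language of relation algebras whose proportion of models among the $n$-atom algebras converges neither in NA nor in RA.*

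Section 2 reduces the counting to a random model. Section 3 proves the upper bound in Theorem 1, which is the main point of the paper. Section 4 proves the lower bound and Theorem 2. Sections 5 and 6 prove Theorems 3 and 4.

## 2. The random model

We use the standard facts about atom structures; see [8, 10]. A finite nonassociative relation algebra is determined by:

- its set of atoms;
- the set $I$ of atoms below the identity $1'$;
- the converse involution $a\mapsto\breve a$, which preserves $I$;
- its *consistent* ordered triples $(a,b,c)$ of atoms, namely those with $c\le a;b$.

Atoms outside $I$ are *diversity atoms*. Consistency is invariant under an action of $S_3$ whose five non-identity elements send $(a,b,c)$ to
$$(\breve a,c,b),\quad(c,\breve b,a),\quad(\breve b,\breve a,\breve c),\quad(b,\breve c,\breve a),\quad(\breve c,a,\breve b).\tag{1}$$
The orbits are called *cycles*.

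The algebra is *symmetric* if converse is the identity map, and is a *relation algebra* if $;$ is associative. A relation algebra is *integral* if $1'$ is an atom. A *representation* is an embedding $h$ into the algebra of all subrelations of an equivalence relation, in which $;$, converse and $1'$ are interpreted as composition $\circ$, inverse and equality.

Throughout, $N=n-1$ and $D$ is a set of size $N$. A *triple from $D$*, written $abc$, is a three-element multiset, so repetitions are allowed and order is ignored. There are $q(N)$ triples, where
$$q(m)=\binom{m+2}{3},\qquad q(N)=\frac{n^3-n}{6}.$$

A set $T$ of triples defines a symmetric algebra $A_T\in\mathrm{NA}$ with atoms $D\cup\{1'\}$. For $a,b,c\in D$,
$$c\le a;b\iff abc\in T,\qquad 1'\le a;b\iff a=b.$$
Every symmetric algebra with identity atom $1'$ and diversity atoms $D$ arises from exactly one $T$.

In probability statements, $T$ contains each triple independently with probability $1/2$. A *$T$-colouring* is an edge-colouring $g$ of a complete graph, with colours in $D$, such that $g(xy)g(yz)g(xz)\in T$ for all distinct vertices $x,y,z$.

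Let $\mu_n(\mathcal K)$ be the proportion of $n$-atom members of NA that lie in $\mathcal K$. The next lemma is a quantitative form of the counting arguments of Maddux and Koussas. We include the proof because we need the error term.

**Lemma 5.** *For both ways of counting, uniformly over isomorphism-closed classes $\mathcal K$,*
$$\mu_n(\mathcal K)=\Pr(A_T\in\mathcal K)+O(n^22^{-n}).$$
*Also, $A_T$ is rigid with probability $1-2^{-\Omega(n^2)}$.*

*Proof.* There are exactly $\Lambda=n2^{q(N)}$ labelled symmetric structures with $|I|=1$. Up to isomorphism, a uniformly random one is distributed as $A_T$.

Suppose a structure has $m$ diversity atoms, and converse transposes $p$ pairs of them. By (1) and Burnside's lemma, the number of cycles of diversity atoms is
$$\frac{m^3+3m(m-2p)+2m}{6}=q(m)-pm.$$
Every other cycle contains some $(a,e,b)$ with $e\in I$, and this can be consistent only if $a=b$. So there are at most $2^{n|I|}$ possibilities for these other cycles, and only one if $|I|=1$. We now bound three families of labelled structures.

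*(a) Structures with $|I|=i\ge2$.* For each $i$ there are at most $2^n\,n!\,2^{in+q(n-i)}$ of these. The function $q(N)-q(n-i)-in$ is concave on $2\le i\le n$. Its values at the endpoints are $\binom n2-2n$ and $q(N)-n^2$, so it is at least $n^2/3$ for large $n$. Summing over $i$ gives at most $2^{-\Omega(n^2)}\Lambda$ structures.

*(b) Non-symmetric structures with $|I|=1$.* Their number is at most
$$n\sum_{p\ge1}N^{2p}2^{q(N)-pN}=O(n^22^{-n})\Lambda.$$

*(c) Non-rigid structures with $|I|=1$.* Fix the identity atom, the converse, and a non-identity permutation $\pi$ preserving both. There are at most $n(n!)^2$ choices. Let $a$ be an atom moved by $\pi$, and let $b,c$ range over the diversity atoms.

If $\pi$ fixes the cycle of $(a,b,c)$, then $(\pi a,\pi b,\pi c)$ is one of the five ordered triples in (1). These cases force, respectively,
$$c=\pi b,\quad c=\pi a,\quad\breve b=\pi a,\quad b=\pi a,\quad\breve c=\pi a.$$
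So this happens for at most $5N$ pairs $(b,c)$. Hence $\pi$ moves at least $(N^2-5N)/6$ diversity cycles, and has at most $q(N)-(N^2-5N)/12$ orbits on diversity cycles. If $\pi$ is an automorphism, the consistent cycles form a union of orbits. Family (c) therefore has at most $2^{-\Omega(n^2)}\Lambda$ members.

The labelled statement follows from (a) and (b), and the rigidity statement from (c).

For the unlabelled statement, a rigid isomorphism type has $n!$ labellings, and any other type has between $1$ and $n!$. By (a) and (c), $n!$ times the unlabelled count of $\mathcal K$ differs from its labelled count by at most $n!\,2^{-\Omega(n^2)}\Lambda=2^{-\Omega(n^2)}\Lambda$. Apply this to $\mathcal K$ and to NA. ∎

The proof also recovers the count $(1+o(1))\Lambda/n!$ of isomorphism types in NA.

We next use the usual extension axioms [6, 10]. Say that $T$ has property $E_k$ if the following holds for every $X\subseteq D$ with $|X|\le k$. However one prescribes membership in $T$ for the triples from $X\cup\{y\}$ that contain a new symbol $y$, some $y\in D\setminus X$ realises the prescription.

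**Lemma 6.** *For fixed $k$, property $E_k$ holds with probability $1-2^{-\Omega(n)}$. If $T$ has $E_4$, then $A_T$ is a relation algebra. Consequently, $\mu_n(\mathrm{RA})=1-2^{-\Omega(n)}$.*

*Proof.* A prescription concerns at most $r=\binom{k+2}{2}$ triples, and different candidates $y$ involve disjoint sets of triples. So $E_k$ fails with probability at most $(N+1)^k2^r(1-2^{-r})^{N-k}$.

For atoms $a,b,c,d$, the inequality $d\le(a;b);c$ says that $a;b$ meets $c;d$. The inequality $d\le a;(b;c)$ says that $b;c$ meets $a;d$. If all four atoms lie in $D$, both statements hold by $E_4$. If one of them is $1'$, both say that the other three form a consistent triple. So $;$ is associative. The last assertion follows from Lemma 5. ∎

## 3. The upper bound

The plan is as follows. A representation of $A_T$ yields a $T$-colouring of a large complete graph in which each edge takes its colour from an independent random list. We show that, with very high probability, such a colouring exists only if $T$ contains a large product set. A random $T$ is unlikely to contain one.

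An *$s$-box* in a set $H$ of triples consists of three $s$-element sets $C_1,C_2,C_3$, not necessarily disjoint, such that $abc\in H$ for all $a\in C_1$, $b\in C_2$, $c\in C_3$. A box involves at least $s^3/6$ distinct triples, so
$$\Pr(T\text{ has an }s\text{-box})\le N^{3s}2^{-s^3/6}.\tag{2}$$

### 3.1 Colouring from random lists

The next proof takes a union bound over small parts of colourings, rather than over whole colourings. That idea comes from Alon's work on list colouring [3] and from the container method [4, 16]. No theorem from those papers is needed.

**Lemma 7.** *Let $N\ge3$ and $s\ge1$ be integers, and put*
$$K=6s2^s\lceil\ln N\rceil,\qquad M=K+1.$$
*Let $B$ and $C$ be sets of size at most $N$, with $|B|\ge3M^4$. Let $H$ be a fixed set of triples from $C$ with no $s$-box. Give each edge $uv$ of the complete graph on $B$ an independent, uniformly random list $R(uv)\subseteq C$.*

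*Then the probability that this graph has an $H$-colouring $g$ with $g(uv)\in R(uv)$ for every edge is at most $3N^{-sM}$.*

*Proof.* Let $X,Y,Z$ be disjoint subsets of $B$. A *multicolouring* of $(X,Y,Z)$ assigns to each edge $e$ of the complete tripartite graph on these parts a set $\varphi(e)\subseteq C$ with $1\le|\varphi(e)|\le s$, such that
$$abc\in H\quad\text{whenever}\quad a\in\varphi(xy),\ b\in\varphi(xz),\ c\in\varphi(yz)$$
for some $x\in X$, $y\in Y$, $z\in Z$. This notion is symmetric in the three parts.

Call the side $XY$ *listed* if $\varphi(xy)\cap R(xy)\ne\varnothing$ for all $x\in X$ and $y\in Y$. Call it *thick* if $|\varphi(xy)|=s$ for all such $x,y$. We will make the three sides thick one at a time, shrinking the parts as we go.

For $x\in X$ and $y\in Y$, define
$$L(xy)=\{a\in C:\ abc\in H\text{ for all }z\in Z,\ b\in\varphi(xz),\ c\in\varphi(yz)\}.$$
Then $\varphi(xy)\subseteq L(xy)$. Crucially, the sets $L(xy)$ depend only on the values of $\varphi$ on the sides $XZ$ and $YZ$. Call the pair $xy$ *poor* if $|L(xy)|<s$.

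**Step 1: there are few poor pairs.** For $m\ge k\ge1$, let $F(m,k)$ be the following event: some $(X,Y,Z)$ with $|X|=|Y|=m$ and $|Z|=k$ has a multicolouring whose side $XY$ is listed and contains at least $Kmk$ poor pairs. We claim that
$$\Pr(F(m,k))\le N^{-smk}.\tag{3}$$

There are at most $N^{2m+k}$ choices of $X,Y,Z$. The set $C$ has at most $N^s$ nonempty subsets of size at most $s$, so there are at most $N^{2smk}$ choices of values on $XZ$ and $YZ$. In total there are at most $N^{5smk}$ choices.

Fix one such choice. It determines all the sets $L(xy)$ without reference to $R$. If it extends to a multicolouring with $XY$ listed, then every $L(xy)$ meets $R(xy)$. For a poor pair this has probability at most $1-2^{-s}$, and different pairs are independent. If there are at least $Kmk$ poor pairs, the probability is therefore at most
$$\exp(-2^{-s}Kmk)\le N^{-6smk}.$$
A union bound proves (3).

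**Step 2: thickening one side.** Suppose that $F(m,k)$ does not occur. Let $\varphi$ be a multicolouring of $(X,Y,Z)$ with $|X|=|Y|=m$, $|Z|=k$ and $XY$ listed. Let $j,\ell$ be positive integers with
$$jKk+\ell\le m.\tag{4}$$

Let $X'$ consist of $j$ vertices of $X$ lying in the fewest poor pairs. Together they lie in at most $jKk$ poor pairs. By (4), there is an $\ell$-element set $Y'\subseteq Y$ with no poor pair between $X'$ and $Y'$.

For $x\in X'$ and $y\in Y'$, replace $\varphi(xy)$ by an $s$-element subset of $L(xy)$. By the definition of $L$, the result is a multicolouring of $(X',Y',Z)$. Its side $X'Y'$ is thick, and the values on its other two sides are unchanged.

**Step 3: thickening all three sides.** By (3), with probability at least $1-3N^{-sM}$ none of the events
$$F(M^4,M^2),\qquad F(M^2,M),\qquad F(M,1)$$
occurs. Assume this, and suppose that a colouring $g$ as in the statement exists.

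Choose disjoint $U,V,W\subseteq B$ with $|U|=|V|=M^4$ and $|W|=M^2$. Then $\varphi(e)=\{g(e)\}$ is a multicolouring with all three sides listed. Apply Step 2 three times, as follows.

| $(X,Y,Z)$ | $m$ | $k$ | $j$ | $\ell$ | resulting $(X',Y')$ |
|---|---|---|---|---|---|
| $(V,U,W)$ | $M^4$ | $M^2$ | $M$ | $M^2$ | $(V',U')$ |
| $(U',W,V')$ | $M^2$ | $M$ | $1$ | $M$ | $(\{u\},W')$ |
| $(V',W',\{u\})$ | $M$ | $1$ | $1$ | $1$ | $(\{v\},\{w\})$ |

Condition (4) holds in each row because $M=K+1$. In each row, the side being thickened has not been altered before, so it is still listed. Sides thickened earlier remain thick.

At the end, $\varphi(uv)$, $\varphi(uw)$ and $\varphi(vw)$ form an $s$-box in $H$. This is a contradiction. ∎

### 3.2 Finding independent lists in a representation

**Proposition 8.** $\Pr(A_T\in\mathrm{RRA})\le2^{-(1/750-o(1))\log^3N}$.

*Proof.* Fix distinct $a,d\in D$, and define
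$$C=\{c\in D:aac\in T\},\qquad B=\{b\in D\setminus\{a,d\}:aab\notin T,\ adb\in T\}.$$
The sets $B$ and $C$ are disjoint. Let $H$ be the set of triples of $T$ with all entries in $C$. For distinct $u,v\in B$, put
$$R(uv)=\{c\in C:uvc\in T\}.$$

*A representation gives an $H$-colouring from these lists.* Let $h$ be a representation of $A_T$, and pick $(x,y)\in h(d)$. For each $b\in B$ we have $d\le b;a$. So there is a point $z_b$ with
$$(x,z_b)\in h(b),\qquad(z_b,y)\in h(a).$$
For distinct $u,v\in B$, composing through $x$ and through $y$ gives
$$(z_u,z_v)\in h(u;v)\cap h(a;a).$$
The meet of $u;v$ and $a;a$ is the join of the atoms in $R(uv)$. Hence $(z_u,z_v)\in h(g(uv))$ for a unique $g(uv)\in R(uv)$. Since $A_T$ is symmetric, this atom does not depend on the order of $u$ and $v$.

For distinct $u,v,w\in B$, the points $z_u,z_v,z_w$ show that $g(uv)\le g(uw);g(wv)$. All three atoms lie in $C$, so $g$ is an $H$-colouring.

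*The lists are independent.* First reveal which of the triples $aac$ (for $c\in D$) and $adb$ (for $b\in D\setminus\{a,d\}$) lie in $T$. This determines $B$ and $C$. The size of $B$ is binomial with parameters $N-2$ and $1/4$, so $|B|\ge N/8$ with probability $1-e^{-\Omega(N)}$. Next reveal all triples from $C$. This determines $H$.

Consider a triple $uvc$ with $u,v\in B$ distinct and $c\in C$. It was not revealed at the first stage, because it has two entries outside $\{a,d\}$. It was not revealed at the second stage, because $u\notin C$. Since $B\cap C=\varnothing$, different choices of $(\{u,v\},c)$ give different triples. So, conditionally on everything revealed, the lists $R(uv)$ are independent uniformly random subsets of $C$.

*Conclusion.* Take $s=\lfloor(\log N)/5\rfloor$, and define $M$ as in Lemma 7. Then $M=N^{1/5+o(1)}$, so $3M^4\le N/8$ for large $N$. An $s$-box in $H$ is also one in $T$. By (2) and Lemma 7,
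$$\Pr(A_T\in\mathrm{RRA})\le N^{3s}2^{-s^3/6}+e^{-\Omega(N)}+3N^{-sM}.$$
The first term is $2^{-(1/750-o(1))\log^3N}$, and it dominates the other two. ∎

**Remark.** One can instead take $s=\lceil\sqrt{19\log N}\rceil$ and keep only the first $3M^4$ elements of $B$. The bound still tends to $0$. So for almost all algebras, non-representability is witnessed by $2^{O(\sqrt{\log n})}$ points required over a single edge.

## 4. The lower bound, and Theorems 1 and 2

We adapt the step-by-step construction for flexible atoms [5, 12]. Requiring one atom to be flexible prescribes about $N^2/2$ triples. We use instead a set of $O(\log N)$ atoms, which needs only $O(\log^3N)$ prescribed triples.

**Lemma 9.** *Suppose that $S\subseteq D$ satisfies:*

- **(S1)** *every triple from $S$ belongs to $T$;*
- **(S2)** *for any four pairs $(a_i,b_i)\in D^2$, not necessarily distinct, some $c\in S$ has $a_ib_ic\in T$ for $i=1,\dots,4$.*

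*Then $A_T$ is representable.*

*Proof.* Call a $T$-colouring of a finite, linearly ordered vertex set *sparse* if each vertex is joined to at most two earlier vertices by colours outside $S$. A single coloured edge is sparse.

A *demand* in a colouring $g$ is a tuple $(x,y,b,c)$, where $x\ne y$ are vertices, $b,c\in D$, and $g(xy)bc\in T$. A vertex $z$ *meets* the demand if $g(xz)=b$ and $g(zy)=c$.

Given a demand in a sparse colouring, add a new last vertex $z$ and set $g(xz)=b$ and $g(zy)=c$. Process the other old vertices $w$ in increasing order. Choose $g(zw)\in S$ so that
$$g(zw')\,g(w'w)\,g(zw)\in T$$
for each of the following vertices $w'$:

- $w'=x$ and $w'=y$;
- every $w'<w$ outside $\{x,y\}$ with $g(w'w)\notin S$.

By sparseness there are at most four such $w'$, and $g(zw')$ is already defined for each. So (S2) supplies a choice.

We check the new triangles. The triple on $xyz$ lies in $T$ by the definition of a demand. Triangles containing $z$ and exactly one of $x,y$ were handled explicitly. This leaves triangles $zw'w$ with $w'<w$ both outside $\{x,y\}$. Such a triangle was handled explicitly if $g(w'w)\notin S$. Otherwise all its colours lie in $S$, and (S1) applies. So the extension is a $T$-colouring, and it is again sparse.

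Start with one edge and treat all demands in turn, including those that arise along the way. The union is a countable $T$-colouring in which every demand is met.

Every vertex $x$ lies on an edge of every colour $b$. To see this, take any $y\ne x$. By (S2) there is a $c$ with $g(xy)bc\in T$, and the demand $(x,y,b,c)$ is met.

Let $h(1')$ be equality, let $h(a)=\{(x,y):x\ne y,\ g(xy)=a\}$ for $a\in D$, and extend $h$ by unions. This is a Boolean embedding that preserves converse and identity. For $b,c\in D$, the relations $h(b;c)$ and $h(b)\circ h(c)$ agree off the diagonal, because $g$ is a $T$-colouring meeting all demands. They agree on the diagonal by the previous paragraph. By additivity, $h$ is a representation. ∎

**Proposition 10.** $\Pr(A_T\in\mathrm{RRA})\ge2^{-(121500+o(1))\log^3N}$.

*Proof.* Fix $S\subseteq D$ of size $k=\lceil90\log N\rceil$. Then (S1) has probability $2^{-q(k)}$. Conditionally on (S1), the triples remain independent, and each belongs to $T$ with probability at least $1/2$.

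Fix four pairs as in (S2). At least $k-8$ elements $c\in S$ occur in none of them. Each such $c$ works with probability at least $1/16$, and different such $c$ involve disjoint sets of triples. So the conditional probability that (S2) fails is at most
$$N^8(15/16)^{k-8}=o(1),$$
since $90\log(16/15)>8.3$. By Lemma 9, $A_T$ is representable with probability at least $(1-o(1))2^{-q(k)}$. Finally, $q(k)=(90^3/6+o(1))\log^3N$. ∎

**Proof of Theorem 1.** The error term in Lemma 5 is negligible compared with the bounds in Propositions 8 and 10. So those bounds also hold for $\mu_n(\mathrm{RRA})$. Passing from NA to RA changes the proportion by a factor $1+o(1)$, by Lemma 6. Multiplying by the total number $(1+o(1))2^{q(N)}/(n-1)!$ of isomorphism types gives the enumeration. ∎

**Proof of Theorem 2.** Fix $k\ge4$. Let $\mathcal E$ be the class of algebras that are not isomorphic to a rigid $A_T$ with $T$ satisfying $E_k$. Lemmas 5 and 6 give $\mu_n(\mathcal E)\le2^{-\Omega(n)}$. By Theorem 1, the proportion of $n$-atom members of $\mathcal K$ that lie in $\mathcal E$ is at most
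$$\frac{\mu_n(\mathcal E)}{\mu_n(\mathrm{RRA})}\le2^{-\Omega(n)+O(\log^3n)}=2^{-\Omega(n)}.$$
Together with Lemma 6, this proves part 1.

Now suppose that $T$ and $T'$ both satisfy $E_k$, on sets of possibly different sizes. Converse is trivial in their atom structures, so we may treat these structures as relational. Duplicator wins the $k$-round Ehrenfeucht–Fraïssé game on them: she matches the two identity atoms, and uses $E_k$ to answer each new diversity atom.

Hence the atom structures of all algebras outside $\mathcal E$ agree on all sentences of quantifier rank at most $k$. This proves part 2. ∎

## 5. Qualitative representations

A *qualitative representation* [9] of an algebra on a base $X$ is a Boolean embedding $h$ into $\mathcal P(X^2)$ that preserves identity and converse and satisfies
$$h(x)\circ h(y)\subseteq h(z)\iff x;y\le z.\tag{5}$$
A *feeble representation* requires only the implication from right to left.

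Suppose that a $T$-colouring uses every colour in $D$, and that every triple of $T$ occurs on some triangle. Define $h$ from the colouring as in Lemma 9. For atoms $a,b,c$, the relation $h(a)\circ h(b)$ then meets $h(c)$ exactly when $c\le a;b$. By additivity, (5) holds.

By Lemmas 5 and 6, Theorem 3 therefore follows from the next proposition.

**Proposition 11.** *With probability $1-o(1)$, there is a $T$-colouring on $3|T|\le(n^3-n)/2$ vertices in which every colour and every triple of $T$ occurs.*

*Proof.* We take one triangle for each triple of $T$, and join these triangles using a small palette of colours. Put
$$t=\lceil(\log N)^{0.3}\rceil,\qquad\varepsilon=4^{-6}.$$
Then $t^3=o(\log N)$ and $\log N=o(t^4)$.

Partition $D$ in advance into *pools* $P_{ij}=P_{ji}$, for $1\le i\le j\le t$, each of size at least $N/t^2$. Call a triple *balanced* if its entries can be ordered so as to lie in $P_{ij}$, $P_{il}$, $P_{jl}$ respectively, for some $i,j,l$, not necessarily distinct.

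**Step 1: the palette.** We claim that, with probability $1-o(1)$, there are $t$-element sets $S_{ij}=S_{ji}\subseteq P_{ij}$ such that every balanced triple from $\bigcup S_{ij}$ lies in $T$.

Fix a set $S\subseteq D$ with at most $t$ elements in each pool, and fix a pool $P_{ij}$. Call $c\in P_{ij}\setminus S$ *addable* if $T$ contains every balanced triple from $S\cup\{c\}$ that contains $c$.

The other two entries of such a triple lie in $P_{il}$ and $P_{jl}$ for some $l$. So there are at most $r=t(t+1)^2$ such triples. Different candidates $c$ involve disjoint sets of triples. The probability that some $S$ and some pool admit no addable element is therefore at most
$$t^2(N+1)^{t^3}\exp\bigl(-2^{-r}(N/t^2-t)\bigr).$$
This is $o(1)$, since $2^r=N^{o(1)}$. Outside this event, the sets $S_{ij}$ can be built one element at a time, which proves the claim.

This step depends only on the balanced triples. Condition on them, and fix the sets $S_{ij}$.

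**Step 2: good pairs.** For $i\ne j$, call a colour $c$ *good for $\{i,j\}$* if the following holds for every $l$. Whenever $X\subseteq S_{il}$ and $Y\subseteq S_{jl}$ both have size at least $\varepsilon t$, at least a quarter of the pairs $(a,b)\in X\times Y$ satisfy $abc\in T$. Otherwise call $c$ *bad for $\{i,j\}$*.

We claim that, with probability $1-o(1)$, every colour is bad for fewer than a third of the $\binom t2$ pairs.

Give each element of $P_{ij}$ the vector $e_i+e_j\in\mathbb F_2^t$, where $e_1,\dots,e_t$ is the standard basis. The three vectors of a balanced triple sum to zero. If $i\ne j$, $a\in S_{il}$ and $b\in S_{jl}$, then the vectors of $a$ and $b$ sum to $e_i+e_j$. For a fixed colour $c$, this has two consequences:

- if $c\notin P_{ij}$, then the triples deciding whether $c$ is good for $\{i,j\}$ are not balanced, so the conditioning does not affect them;
- different pairs $\{i,j\}$ involve disjoint sets of triples.

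Suppose that $c\notin P_{ij}$. The sets $S_{il}$ and $S_{jl}$ are disjoint, so different pairs $(a,b)\in X\times Y$ give different triples $abc$. Hoeffding's inequality and a union bound over $l,X,Y$ show that $c$ is bad for $\{i,j\}$ with probability at most
$$\eta=t\,4^t\exp(-\varepsilon^2t^2/8)=e^{-\Omega(t^2)}.$$
By independence, the probability that $c$ is bad for at least $t^2/10$ pairs with $c\notin P_{ij}$ is at most
$$2^{t^2}\eta^{t^2/10}=e^{-\Omega(t^4)}=o(1/N).$$
At most one further pair has $c\in P_{ij}$, and $t^2/10+1<\frac13\binom t2$ for large $t$. A union bound over $c$ proves the claim.

Assume the claim from now on. In particular, every colour is good for some pair, and so occurs in some triple of $T$.

**Step 3: one triangle for each triple.** For each $abc\in T$, take a new triangle with edges coloured $a,b,c$. Call these disjoint triangles *blocks*, and write $g$ for their colouring.

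Give the three vertices $u$ of each block distinct types $\tau(u)\in\{1,\dots,t\}$, in such a way that $g(uv)$ is good for $\{\tau(u),\tau(v)\}$ on each of its edges $uv$. This is possible, because under a uniformly random choice of distinct types each of the three edges fails with probability less than $1/3$.

**Step 4: joining two blocks.** Let $\Delta$ and $\Delta'$ be distinct blocks. We colour each of the nine edges $uu'$, with $u\in\Delta$ and $u'\in\Delta'$, from the candidate set $S_{\tau(u)\tau(u')}$.

Call two of these edges *neighbours* if they share a vertex. Each edge has four neighbours. Two neighbours span a triangle whose third edge lies in a block. Call a pair of colours for them *compatible* if it gives that triangle a triple in $T$.

By Step 3, between any subsets of size at least $\varepsilon t$ of the candidate sets of two neighbours, at least a quarter of the pairs are compatible. Here the definition of "good" is applied with $l$ equal to the type of the shared vertex.

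We use the standard greedy embedding argument (compare [7]). Process the nine edges in turn. For the current edge, choose a remaining candidate that is compatible with at least a quarter of the remaining candidates of each unprocessed neighbour. Then discard the incompatible candidates of those neighbours.

Each candidate set shrinks at most four times, so it always has at least $4^{-4}t\ge\varepsilon t$ elements. Each unprocessed neighbour rules out fewer than $\varepsilon t$ choices, since otherwise the choices ruled out would violate the density property above. As $4\varepsilon t<4^{-4}t$, a choice is always available.

**Step 5: conclusion.** Carry out Step 4 for every pair of blocks. A triangle meeting at most two blocks has its triple in $T$ by construction. A triangle meeting three blocks, with vertex types $i,j,l$, has colours in $S_{ij}$, $S_{il}$ and $S_{jl}$. Its triple is balanced, so it lies in $T$ by Step 1.

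Thus $g$ is a $T$-colouring on $3|T|$ vertices, and its blocks exhibit every colour and every triple of $T$. ∎

## 6. No limit law for the algebras

We use the following theorem of Le Bars [11]; see also [15, Theorem 1].

> There is an existential monadic second-order sentence $\psi$ about undirected graphs such that $\Pr(G(N,1/2)\models\psi)$ does not converge as $N\to\infty$.

**Proof of Theorem 4.** Define a graph $G_T$ on $D$ by joining distinct $a,b$ when exactly one of $aab$ and $abb$ belongs to $T$. Different pairs use disjoint sets of triples, so $G_T$ is distributed as $G(N,1/2)$.

Translate $\psi$ into a first-order sentence $\psi^*$ about algebras as follows.

- Vertex variables range over the atoms disjoint from $1'$.
- Set variables range over all elements disjoint from $1'$.
- Membership becomes $\le$.
- Adjacency of $a$ and $b$ becomes "exactly one of $b\le a;a$ and $a\le b;b$ holds".

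Then $A_T\models\psi^*$ if and only if $G_T\models\psi$. By Lemmas 5 and 6, the proportion of $n$-atom algebras satisfying $\psi^*$, in NA or in RA, is $\Pr(G(n-1,1/2)\models\psi)+o(1)$. This does not converge. ∎
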